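\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{An elementary construction of small complete $m$-arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\geq 3$ be an integer and let $q\geq(10m)^{5m}$ be a prime power. We show by a short counting argument that $\PG(2,q)$ contains a complete $m$-arc with at most $q-q/(1000m)$ points. The arc is obtained from a conic and one sparse random set. This implies the main theorem of Bartoli and Micheli on complete $m$-arcs, with no use of Galois theory.
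\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $\PG(2,q)$ be the projective plane over $\F_q$. An \emph{$m$-arc} is a set of points that meets every line in at most $m$ points and some line in exactly $m$. It \emph{covers} an outside point $P$ if $m$ of its points are collinear with $P$. It is \emph{complete} if it covers all outside points, that is, if no larger $m$-arc contains it. In the language of codes, a complete $m$-arc of size $k$ is a non-extendible projective $[k,3,k-m]_q$-code. We write $A(\F_q,m)$ for the least size of a complete $m$-arc, and refer to \cite{H} for background.

For $m=2$, many small complete arcs come from an idea of Segre and Lombardo-Radice \cite{Se,LR}: take part of a conic or a cubic, and add a few points off the curve. Kov\'acs \cite{Ko} used random choices to find small sets whose secants cover the plane. Kim and Vu \cite{KV} obtained complete arcs of size $O(\sqrt q\log^c q)$ by a random process with many rounds.

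For $m=3$ and $m=4$, families of size $o(q)$ were found in \cite{BGZ,BSZ}. For general $m$, Bartoli and Micheli \cite{BM} considered the set $R_q(\mathcal C_f)$ of points in $\PG(2,q)$ of a curve $\mathcal C_f:x^{m-r-2}y^2=g(x)$ of degree $m$. Their main result \cite[Theorem 4.8]{BM} states that, under suitable conditions on $p$, $r$ and $g$,
\begin{equation}\label{eq:BM}
A(\F_q,m)\leq |R_q(\mathcal C_f)|+(7m^2+3m+2)m
\end{equation}
once $q$ exceeds an explicit constant depending only on $m$. The proof counts the bitangents and inflection tangents of the curve, determines the Galois groups of its projections, and applies the Chebotarev Density Theorem. Bastioni and Micheli \cite{BaM} streamlined this method and extended it to a wide class of curves, and Korchm\'aros, Nagy and Sz\H onyi \cite{KNS} applied it to the Hermitian and BKS curves. Recently Schillewaert and Verstra\"ete \cite[Theorem 1.9]{SV} proved the much stronger asymptotic bound $A(\F_q,m)=O_m\big((q^{m-1}\log q)^{1/m}\big)$. They deduce it from a general theorem on set systems, whose proof tracks a random process through many rounds.

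The purpose of this paper is to give a simple proof of \eqref{eq:BM}. We show in Theorem \ref{th:linear} that, in every characteristic,
\[
A(\F_q,m)\leq q-\frac{q}{1000m}\qquad\text{for all } m\geq3 \text{ and } q\geq(10m)^{5m}.
\]
The proof uses only double counting and Markov's inequality. Since $|R_q(\mathcal C_f)|\geq q-m\sqrt q-2$ by Weil's bound, \eqref{eq:BM} follows, even without its last term; see Theorem \ref{th:main}. Unlike the arcs of \cite{BM,BaM}, ours are found by averaging and are not built on $\mathcal C_f$.

The argument has four steps.
\begin{enumerate}
\item[(i)] Add a sparse random set $T$ to a conic. Delete every point that is collinear with $m-1$ other points of $T$, and extend what is left to a complete $m$-arc in any way.
\item[(ii)] A chord of the conic that keeps $m-1$ points of $T$ must lose one of its two ends. This happens for a number of chords proportional to $q$, whereas $|T|=o(q)$.
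\item[(iii)] A chord that keeps $m-2$ points of $T$ and both ends covers its other points. There are far more chords of this second kind.
\item[(iv)] It is rare for a given point $P$ off the conic to lie on no chord of the second kind. Indeed, if this happens for $T$, then such chords through $P$ can be inserted in very many ways, and $T$ can be recovered from each outcome.
\end{enumerate}
Step (i) is the usual deletion method \cite[Chapter 3]{AS}. Trading points of a conic for points off it, as in (ii), is the idea of \cite{Se,LR}. The count in (iv) is in the spirit of the switching method; see for instance \cite{MW}.

The proof occupies Sections \ref{sec:conic}--\ref{sec:main}. For $p>m\geq 8$, a companion result \cite[Theorem 4.9]{BM} gives \eqref{eq:BM} with a numerical threshold smaller than $(10m)^{5m}$. Section \ref{sec:threshold} recovers that threshold too, by a separate short argument with function fields. It is not needed for the main theorem.

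\section{Conics and the deletion method}\label{sec:conic}

Let $3\leq m<q$. Fix an irreducible conic $\cK$ and put $V=\PG(2,q)\setminus\cK$, so that $|\cK|=q+1$ and $|V|=q^2$. No line meets $\cK$ in three points. A \emph{chord} is a line that meets it in two. We call a point of $V$ \emph{ordinary} unless $q$ is even and the point is the nucleus of $\cK$. An ordinary point lies on at most two tangents \cite[Chapters 7 and 8]{H}, and hence on at least $(q-1)/2$ chords.

\begin{definition}
Let $T\subseteq V$. A \emph{rich line} of $T$ is a line containing at least $m-1$ points of $T$. A \emph{$j$-chord} of $T$ is a chord $\ell$ such that $|\ell\cap T|=j$ and no point of $\ell\cap(\cK\cup T)$ lies on a rich line of $T\setminus\ell$.

We write $c(T)$ for the number of $(m-1)$-chords of $T$, and $u(T)$ for the number of points of $V\setminus T$ that lie on no $(m-2)$-chord of $T$.
\end{definition}

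\begin{lemma}\label{lem:deletion}
For every $T\subseteq V$ we have $A(\F_q,m)\leq q+1+|T|+u(T)-c(T)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of points $X\in\cK\cup T$ that lie on no rich line of $T\setminus\{X\}$. A line that meets $S\cap\cK$ contains at most $m-2$ points of $T$, and so at most $m$ points of $S$. Any other line contains at most $m-1$ points of $S$. Hence $S$ lies in a maximal set $\mathcal A$ with no $m+1$ collinear points, and $\mathcal A$ is a complete $m$-arc.

Let $\ell$ be a $j$-chord and let $X\in\ell\cap(\cK\cup T)$. By definition, no line through $X$ other than $\ell$ is rich for $T\setminus\{X\}$.

If $j=m-2$, then $\ell$ is not rich either, so all $m$ points of $\ell\cap(\cK\cup T)$ belong to $S$. Thus $\mathcal A$ has no further point on $\ell$. It follows that $|\mathcal A\cap V|\leq|T|+u(T)$.

If $j=m-1$, then the $m-1$ points of $\ell\cap T$ belong to $S$, so $\mathcal A$ misses a point of $\ell\cap\cK$. Two distinct $(m-1)$-chords $\ell,\ell'$ cannot meet on $\cK$, since $\ell'$ would then be a rich line of $T\setminus\ell$ through a point of $\ell\cap\cK$. It follows that $|\mathcal A\cap\cK|\leq q+1-c(T)$.
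\end{proof}

\section{Chords of a random set}\label{sec:random}

Throughout this section $m\geq3$ and $q\geq(10m)^{5m}$. Define positive numbers $\lambda,\theta,n,t,L$ by
\[
\frac{\lambda^{m-1}}{(m-1)!}=\frac1{50mq},\qquad \theta=\frac{\lambda}{q+1},\qquad n=4\lambda q,\qquad t=\frac q{10m},\qquad L=\lceil2\ln q\rceil .
\]
We shall use the inequalities
\begin{equation}\label{eq:parameters}
\lambda L\leq\frac1{1000m^2},\qquad mL\leq n,\qquad 3mLn\leq t,\qquad 3n\leq\frac q{4000m}.
\end{equation}
To check them, write $q=z^{5m}$ with $z\geq10m$. Then $\lambda\leq mq^{-1/m}=m/z^5$ and $10m\leq L\leq10mz$, which gives the first. Next, $\lambda^2\geq\lambda^{m-1}\geq1/(50mq)$, so $n\geq4/(50m\lambda)\geq 80mL$. Finally $3mLn=12m\lambda Lq\leq12q/(1000m)$, and the last two follow because $mL\geq90$.

Put each point of $V$ in $T$ independently with probability $\theta$. A given set $T\subseteq V$ then has probability $w(T)=\theta^{|T|}(1-\theta)^{q^2-|T|}$, and
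\begin{equation}\label{eq:weight}
w(T\cup F)\geq\theta^{|F|}\,w(T)\qquad\text{for all } F\subseteq V\setminus T.
\end{equation}
For a family $\cT$ of subsets of $V$ we put $w(\cT)=\sum_{T\in\cT}w(T)$. For $a\in\{1,2\}$, let $\cT_a$ be the family of subsets of $V$ with at most $an$ points and at most $at$ rich lines.

\begin{lemma}\label{lem:markov}
We have $w(\cT_1)\geq1/2$.
\end{lemma}

\begin{proof}
The expected size of $T$ is $q^2\theta\leq n/4$. The expected number of rich lines is at most
\[
(q^2+q+1)\binom{q+1}{m-1}\theta^{m-1}\leq\frac{5q^2}4\cdot\frac{\lambda^{m-1}}{(m-1)!}=\frac t4 .
\]
Now apply Markov's inequality to each of the two quantities.
\end{proof}

Let $P$ be an ordinary point and let $\cL$ be a set of lines. We call a pair $(\ell,F)$ \emph{admissible} for $P$ and $\cL$ if $\ell$ is a chord through $P$, if $F\subseteq(\ell\cap V)\setminus\{P\}$, and if no point of $(\ell\cap\cK)\cup F$ lies on a line of $\cL$. Note that this forces $\ell\notin\cL$.

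\begin{lemma}\label{lem:admissible}
Suppose that $|\cL|\leq3t$, and let $M_j$ be the number of admissible pairs with $|F|=j$. Then
\[
M_{m-1}\,\theta^{m-1}\geq\frac1{400m}\qquad\text{and}\qquad M_{m-2}\,\theta^{m-2}\geq eL .
\]
\end{lemma}

\begin{proof}
The lines of $\cL$ contain at most $6t\leq q/5$ points of $\cK$. So at least $(q-1)/2-q/5\geq q/4$ chords through $P$ avoid these points. Such a chord is not in $\cL$, so at least $q-2-3t$ of its points are available for $F$. We have $q-2-3t-m\geq(q+1)\left(1-\frac1{2m}\right)$, because $q\geq5m(m+3)$. Hence, for $j\leq m$,
\[
M_j\,\theta^j\geq\frac q4\left(1-\frac1{2m}\right)^j\frac{\lambda^j}{j!}\geq\frac q8\cdot\frac{\lambda^j}{j!}.
\]
For $j=m-1$ the right-hand side is $1/(400m)$. For $j=m-2$ it is $(m-1)/(400m\lambda)$, which exceeds $eL$ by \eqref{eq:parameters}.
\end{proof}

Inserting one admissible pair shows that $(m-1)$-chords are numerous on average.

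\begin{proposition}\label{prop:saving}
We have $\displaystyle\sum_{T\in\cT_2}w(T)\,c(T)\geq\frac q{800m}$.
\end{proposition}

\begin{proof}
Fix $T\in\cT_1$. For an ordinary point $P\notin T$, let $\cL$ consist of the rich lines of $T$ and the lines joining $P$ to a point of $T$. Then $|\cL|\leq t+n\leq3t$. If $(\ell,F)$ is admissible and $|F|=m-1$, then $\ell\cap T=\emptyset$, and $\ell$ is an $(m-1)$-chord of $T\cup F$. Moreover $T\cup F\in\cT_2$. Indeed, this set has at most $2n$ points, and every new rich line joins a point of $F$ to another of its points, so there are at most $2mn\leq t$ new rich lines.

There are at least $q^2-n-1\geq q(q-1)$ choices for $P$, and each chord contains at most $q-1$ of them. By Lemma \ref{lem:admissible}, we obtain at least $q/(400m\,\theta^{m-1})$ distinct pairs $(\ell,F)$ from $T$. The pair $(T\cup F,\ell)$ determines both $T$ and $F$. Therefore \eqref{eq:weight} and Lemma \ref{lem:markov} give
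\[
\sum_{T'\in\cT_2}w(T')\,c(T')\geq\sum_{T\in\cT_1}\sum_{(\ell,F)}w(T\cup F)\geq\frac q{400m}\,w(\cT_1)\geq\frac q{800m}.\qedhere
\]
\end{proof}

Inserting $L$ admissible pairs shows that a given point is rarely missed by the $(m-2)$-chords.

\begin{proposition}\label{prop:covering}
Let $P$ be an ordinary point. Let $\mathcal N$ be the family of all $T\in\cT_2$ such that $P\notin T$ and no $(m-2)$-chord of $T$ passes through $P$. Then $w(\mathcal N)\leq q^{-2}$.
\end{proposition}

\begin{proof}
Start from any $T_0\in\mathcal N$. For $i=1,\dots,L$ we choose a pair $(\ell_i,F_i)$ with $|F_i|=m-2$ and put $T_i=T_{i-1}\cup F_i$, as follows. Let
\[
Z_i=\{P\}\cup\bigcup_{h<i}\big((\ell_h\cap\cK)\cup F_h\big).
\]
Let $\cL_i$ consist of the rich lines of $T_0$ and the lines joining a point of $Z_i$ to a different point of $T_{i-1}$. Take for $(\ell_i,F_i)$ any pair admissible for $P$ and $\cL_i$. Since $|Z_i|\leq mL$ and $|T_{i-1}|\leq2n+mL\leq3n$, we have $|\cL_i|\leq2t+3mLn\leq3t$. By Lemma \ref{lem:admissible}, there are at least $eL/\theta^{m-2}$ choices at each step.

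We claim that the $(m-2)$-chords of $T_i$ through $P$ are exactly $\ell_1,\dots,\ell_i$, and that these lines are distinct. This holds for $i=0$. Assume that it holds for $i-1$. We distinguish three kinds of lines through $P$.

\begin{itemize}
\item \emph{The line $\ell_i$.} It is not in $\cL_i$ and $P\notin T_{i-1}$, so it misses $T_{i-1}$. In particular it differs from $\ell_1,\dots,\ell_{i-1}$, and $T_i\setminus\ell_i=T_{i-1}$. Every rich line of $T_{i-1}$ belongs to $\cL_i$, because $T_{i-1}\setminus T_0\subseteq Z_i$ and $m-1\geq2$. Hence $\ell_i$ is an $(m-2)$-chord of $T_i$.

\item \emph{A line $\ell_h$ with $h<i$.} It misses $F_i$, so $\ell_h\cap T_i=F_h$. Suppose that a point $X$ of $(\ell_h\cap\cK)\cup F_h$ lies on a rich line $\ell$ of $T_i\setminus\ell_h$. By induction $\ell$ must meet $F_i$. It does so in only one point, since $X\notin\ell_i$. As $m-1\geq2$, the line $\ell$ also contains a point of $T_{i-1}\setminus\ell_h$. But $X\in Z_i$, so $\ell\in\cL_i$, contrary to the choice of $F_i$. Hence $\ell_h$ is still an $(m-2)$-chord.

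\item \emph{Any other line through $P$.} It misses $F_i$, and removing points creates no rich lines. So if it were an $(m-2)$-chord of $T_i$, it would also be one of $T_{i-1}$, which it is not.
\end{itemize}

This proves the claim. Consequently $T_L$ determines the set $\{\ell_1,\dots,\ell_L\}$. It then also determines the sets $T_L\cap\ell_i=F_i$ and the starting set $T_0=T_L\setminus\bigcup_i\ell_i$. Thus each subset of $V$ occurs as $T_L$ for at most $L!$ sequences $\big(T_0,(\ell_1,F_1),\dots,(\ell_L,F_L)\big)$. Summing $w(T_L)$ over all sequences and using \eqref{eq:weight}, we get
\[
(eL)^L\,w(\mathcal N)\leq\sum w(T_L)\leq L!\leq L^L .
\]
Hence $w(\mathcal N)\leq e^{-L}\leq q^{-2}$.
\end{proof}

\section{Complete $m$-arcs with fewer than $q$ points}\label{sec:main}

\begin{theorem}\label{th:linear}
Let $m\geq3$ be an integer and let $q\geq(10m)^{5m}$ be a prime power. Then
\[
A(\F_q,m)\leq q-\frac q{1000m}.
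\]
\end{theorem}

\begin{proof}
Sum the bound of Proposition \ref{prop:covering} over the ordinary points, and add $1$ for the nucleus. This gives $\sum_{T\in\cT_2}w(T)u(T)\leq2$. By Proposition \ref{prop:saving},
\[
\sum_{T\in\cT_2}w(T)\big(c(T)-u(T)\big)\geq\frac q{800m}-2>0 .
\]
Since $w(\cT_2)\leq1$, some $T\in\cT_2$ has $c(T)-u(T)\geq q/(800m)-2$. For this $T$, Lemma \ref{lem:deletion} and \eqref{eq:parameters} yield
\[
A(\F_q,m)\leq q+3+2n-\frac q{800m}\leq q+\frac q{4000m}-\frac q{800m}=q-\frac q{1000m}.\qedhere
\]
\end{proof}

To compare this with the number of points of a curve, we use Weil's bound \cite[Theorem 5.41]{LN}. Let $q$ be odd, let $\chi$ be the quadratic character of $\F_q$, and suppose that $h\in\F_q[x]$ is not a constant times a square. If $h$ has $d$ distinct roots in $\overline{\F}_q$, then $\big|\sum_{x\in\F_q}\chi(h(x))\big|\leq(d-1)\sqrt q$.

\begin{theorem}\label{th:main}
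Let $m\geq3$ and $0\leq r\leq m-2$ be integers, and let $q\geq(10m)^{5m}$ be an odd prime power. Let $g\in\F_q[x]$ be squarefree of degree $m$, and let $R_q(\mathcal C_f)$ be the set of points in $\PG(2,q)$ of the curve $\mathcal C_f:x^{m-r-2}y^2=g(x)$. Then
\[
A(\F_q,m)<|R_q(\mathcal C_f)|.
\]
\end{theorem}

\begin{proof}
The polynomial $h=x^{m-r-2}g$ has at most $m+1$ distinct roots, and at least one of them is simple. Each $x\in\F_q^*$ is the first coordinate of exactly $1+\chi(h(x))$ affine points of $\mathcal C_f$. Weil's bound therefore gives
\begin{equation}\label{eq:weil}
|R_q(\mathcal C_f)|\geq q-m\sqrt q-2 .
\end{equation}
Since $\sqrt q\geq(10m)^7$, we have $m\sqrt q+2<q/(1000m)$, and Theorem \ref{th:linear} applies.
\end{proof}

\begin{remark}
Theorem \ref{th:main} contains \cite[Theorem 4.8]{BM}, with the explicit constant $C=(10m)^{5m}$ and with any positive value of the additive term $k$ in that statement. The hypotheses made there, that $r$ is a prime larger than $m/2$, that $p\nmid r(r+2)(m-r-2)$ and that $g(0)\neq0$, are not needed. Theorems 4.10 and 5.3 of \cite{BM} follow as well, the latter along all extensions of the base field.
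\end{remark}

\section{A smaller threshold in characteristic greater than $m$}\label{sec:threshold}

For $p>m\geq8$, inequality \eqref{eq:BM} is stated in \cite[Theorem 4.9]{BM} for all $q>9(1+3m/2)^2(m!)^2$. To cover this whole range, we assume in this section that
\begin{equation}\label{eq:range}
p>m\geq8\qquad\text{and}\qquad q\geq16m^2(m!)^2 .
\end{equation}
We use the set $\mathcal C=\{(x,x^m):x\in\F_q\}$, which meets every line in at most $m$ points. Lines that meet it in exactly $m$ points are called \emph{$m$-secants}. In \cite[Section 3]{BM} this curve gives complete arcs with more than $q$ points. The next lemma is a quantitative form of the argument given there, shortened by using the ramification at infinity. The facts we need about function fields are in \cite[Chapters 3 and 5]{St}.

\begin{lemma}\label{lem:secants}
Every affine point $(a,b)$ with $b\notin\{0,a^m\}$ lies on at least $3m\sqrt q$ of the $m$-secants of $\mathcal C$.
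\end{lemma}

\begin{proof}
Put $\tau=(x^m-b)/(x-a)$. The extension $\F_q(x):\F_q(\tau)$ is separable of degree $m$. Let $M$ be its Galois closure, and let $G\leq\mathcal S_m$ be the Galois group over $\overline{\F}_q(\tau)$, which is transitive. Since $p>m$, all ramification is tame. So each inertia group is generated by a permutation whose cycle lengths are the ramification indices in $\overline{\F}_q(x)$. Over $\tau=\infty$ these are $m-1$ and $1$. Hence $G$ is doubly transitive.

Let $\tau_0\in\overline{\F}_q$, and let $\xi$ be a multiple root of $X^m-b-\tau_0(X-a)$. Then $\tau_0=m\xi^{m-1}$, and $b\neq0$ forces $\xi\neq0$ and $\tau_0\neq0$. The root is exactly double, as $m(m-1)\xi^{m-2}\neq0$. It is the only multiple root, since it is determined by the linear equation $\tau_0\xi/m-b=\tau_0(\xi-a)$. By the Hurwitz formula, the sum of $e-1$ over all ramification indices $e$ is $2m-2$. So there are exactly $m$ finite branch points, and each gives a transposition.

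A doubly transitive group containing a transposition contains all of them, so $G=\mathcal S_m$. Therefore $M$ has degree $m!$ over $\F_q(\tau)$ and has constant field $\F_q$. Its genus satisfies
\[
2g_M=2+m!\left(-2+\frac m2+\frac{m-2}{m-1}\right)\leq\frac{m\cdot m!}2 .
\]
By the Hasse--Weil bound, $M$ has at least $q+1-2g_M\sqrt q$ rational places. At most $m!$ of them lie over any one value of $\tau$, and an unramified value below a rational place splits completely. Hence there are at least
\[
\frac q{m!}-\frac{m\sqrt q}2-(m+1)\geq3m\sqrt q
\]
values $\tau_0\in\F_q$ for which the line $y=b+\tau_0(x-a)$ is an $m$-secant.
\end{proof}

We now apply the exchange of Segre and Lombardo-Radice to $\mathcal C$, making the choices at random.

\begin{proposition}
Under \eqref{eq:range} we have $A(\F_q,m)\leq q-2m\sqrt q$. In particular, the conclusion of Theorem \ref{th:main} holds in this range.
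\end{proposition}

\begin{proof}
Let $O=(0,1)$. On each $m$-secant through $O$ delete one point of $\mathcal C$, uniformly and independently, and then add $O$. The resulting set $S$ is an $m$-arc that covers the deleted points. By Lemma \ref{lem:secants}, $|S|\leq q+1-3m\sqrt q$.

Let $P\neq O$ be a point as in Lemma \ref{lem:secants}. On an $m$-secant through $P$ other than $OP$, the $m$ points of $\mathcal C$ lie on distinct lines through $O$. So they all survive with probability at least $(1-1/m)^m\geq1/4$. This event depends on at most $m$ of the random choices, and each choice affects at most $m$ lines through $P$. We can therefore select greedily at least $(3m\sqrt q-1)/m^2\geq2\sqrt q/m$ such secants that depend on pairwise disjoint sets of choices. Thus $P$ is uncovered with probability at most
\[
(3/4)^{2\sqrt q/m}\leq e^{-\sqrt q/(2m)}<q^{-2},
\]
where we used $q^{1/4}\geq16m$ and $\ln q<4q^{1/4}$.

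Hence some choice of $S$ covers all these points $P$. Its remaining uncovered points lie on $y=0$ or at infinity, so completing $S$ adds at most $2m$ points. This gives
\[
A(\F_q,m)\leq q+1-3m\sqrt q+2m\leq q-2m\sqrt q .
\]
The last assertion follows from \eqref{eq:weil}, which holds for every odd $q$.
\end{proof}

\end{document}
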